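\documentclass[prl,aps,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{Anomalous Hall conductivity of interacting spin-orbit-coupled gases\\ from the period of the dipole mode}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We relate the dipole oscillation of a trapped Bose or Fermi gas with Rashba coupling $\alpha$, Dresselhaus coupling $\beta$, and a Zeeman splitting to its anomalous Hall conductivity, for spin-rotation-invariant interactions of any strength. The relation rests on an exact many-body identity that expresses the Hall conductivity through the longitudinal conductivities, the spin polarization, and a remainder. The remainder vanishes for the ideal gas at all $\alpha$ and $\beta$, and is of third order in $\alpha^2-\beta^2$ for the interacting gas. To this accuracy the dc Hall conductivity of a thermalizing normal gas, with all scattering contributions included, is a thermodynamic quantity. It follows from the mean-square period of the dipole oscillation and the polarization of the cloud, and it can be several times the intrinsic value even for weak interactions. We also show that near $\alpha=\beta$ the transverse motion of the cloud is fixed by its longitudinal motion at any amplitude.
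\end{abstract}

\maketitle

\def\bx{{\bm x}}
\def\bp{{\bm p}}
\def\bu{{\bm u}}
\def\bM{{\bm M}}
\def\id{{\rm d}}
\def\cV{{\cal V}}
\def\cM{{\cal M}}
\def\kT{k_{\rm B}T}
\def\sAH{\sigma_{\rm AH}}

{\it Introduction.} --- In a spin-polarized system with spin-orbit (SO) coupling, a force drives a current at right angles to itself without the help of a Lorentz force. This anomalous Hall effect has an intrinsic part, given by the Berry curvature of the occupied states, and a part due to scattering that usually depends on the details of the model~\cite{Nagaosa}. Atomic gases with laser-induced SO coupling~\cite{Lin,Huang} contain no impurities and thus offer a simpler setting. The atoms do collide, however, and often strongly.

Van der Bijl and Duine~\cite{Bijl} proposed to obtain the anomalous Hall conductivity of such a gas from its dipole mode, which SO coupling frees from the constraint of Kohn's theorem~\cite{Kohn}. They described a collisionless cloud by a rigidly displaced semi-classical distribution, and identified the trap-averaged Berry curvature approximately with the conductivity per atom at the trap center. Price and Cooper~\cite{Price} found the mode splitting for interacting atoms that all stay close to one band minimum. Wu, Taylor, and Zaremba~\cite{Wu} showed that driven center-of-mass motion measures the ac conductivity of the cloud as a whole, including the effect of the trap. Their scheme has been realized for the longitudinal conductivity~\cite{Anderson} and proposed for the Hall response of a condensate~\cite{Chen}. For equal Rashba and Dresselhaus coupling, where there is no Hall effect, Li, Martone, and Stringari~\cite{Li} derived an exact sum rule that links the dipole spectrum to the spin susceptibility.

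These works leave open the dc Hall conductivity of a homogeneous normal gas with collisions. It need not equal the intrinsic one, because colliding particles undergo coordinate shifts, as pointed out by Pesin~\cite{Pesin}. Levchenko and Pesin~\cite{Levchenko} recently evaluated this contribution in kinetic theory for a weakly interacting and weakly disordered Dirac fluid, and found it to be independent of the interaction strength at leading Born order.

In this Letter we determine the Hall conductivity, and its relation to the dipole mode, without expanding in the interaction and without an ansatz for the motion of the cloud. We use the fact that the part of the current that is not conserved is proportional to the total spin, on which the interaction exerts no torque. We first derive the resulting constraint on the spin response. We then turn it into an identity for the conductivity, Eq.~(\ref{eq:main}), and evaluate the dc limit with and without collisions. Finally we express the result through the dipole oscillation, Eq.~(\ref{eq:final}).

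{\it Many-body equations of motion.} --- We set $\hbar=1$ and consider $N_a$ bosons or fermions of mass $m$ with two spin states, described by
\begin{equation}\label{eq:H}
H=\sum_a\left[\frac{\bp_a^2}{2m}+V(\bx_a)-\bM(\bp_a)\cdot{\bm\tau}_a\right]+W .
\end{equation}
Here ${\bm\tau}_a$ are the Pauli matrices of atom $a$, the trap is $V=m[\omega_r^2(x^2+y^2)+\omega_z^2z^2]/2$, and
\[
W=\sum_{a<b}\left[v_0(r_{ab})+v_1(r_{ab})\,{\bm\tau}_a\cdot{\bm\tau}_b\right].
\]
The potentials are smooth, short-ranged, and stable ($W\ge-wN_a$ for some constant $w$), but otherwise arbitrary. This form describes a two-component Fermi gas at any $s$-wave scattering length, and a Bose mixture with spin-independent scattering.

As in Ref.~\cite{Bijl} we take $\bM=(\alpha p_y-\beta p_x,\,\beta p_y-\alpha p_x,\,\Delta/2)$ with $\Delta\neq0$. We choose the spatial axes $1$ and $2$ along $\hat{\bm x}-\hat{\bm y}$ and $\hat{\bm x}+\hat{\bm y}$, and the spin axes $1$, $2$, and $3$ along $-\hat{\bm x}-\hat{\bm y}$, $\hat{\bm x}-\hat{\bm y}$, and $\hat{\bm z}$. Both changes are rotations about $\hat{\bm z}$, and they give
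\begin{equation}
\bM=(\lambda_1p_1,\lambda_2p_2,\Delta/2),\qquad \lambda_{1,2}=\alpha\pm\beta .
\end{equation}
The experiment of Ref.~\cite{Lin} corresponds to $\lambda_2=0$.

We introduce $X_i=\sum_ax_{ai}$, $P_i=\sum_ap_{ai}$, $S_i=\sum_a\tau_{ai}$, and the spin current $\Pi_i=\sum_ap_{ai}\tau_{a3}$. Since $W$ commutes with the first three, their Heisenberg equations for $i=1,2$ are
\begin{align}
\dot X_i&=P_i/m-\lambda_iS_i ,\label{eq:X}\\
\dot P_i&=-m\omega_r^2X_i ,\label{eq:P}\\
\dot S_i&=\Delta\sum_j\varepsilon_{ij}S_j+\Gamma_i .\label{eq:S}
\end{align}
The antisymmetric matrix $\varepsilon$ has $\varepsilon_{12}=1$, and the SO torques are
\begin{equation}\label{eq:torque}
\Gamma_1=-2\lambda_2\Pi_2,\qquad \Gamma_2=2\lambda_1\Pi_1 .
\end{equation}
Equations of this type have been used for electron gases to constrain the spin Hall conductivity~\cite{Erlingsson} and to couple the Kohn and Larmor modes~\cite{Lipparini}. We apply Eq.~(\ref{eq:S}) to both arguments of a response function, a device familiar from the theory of spin resonance~\cite{Oshikawa}, and then isolate the antisymmetric part.

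In thermal equilibrium, the response of $A$ to a field $b$ that adds $-bB$ to the Hamiltonian is
\[
\chi_{AB}(s)=i\int_0^\infty\id t\,e^{-st}\langle[A(t),B]\rangle ,
\]
where real frequencies correspond to $s=-i\omega+0$. Integration by parts and stationarity give
\begin{equation}\label{eq:parts}
\chi_{\dot AB}=-\chi_{A\dot B}=s\chi_{AB}-i\langle[A,B]\rangle .
\end{equation}
We write $\chi$, $\chi^\Gamma$, and $\chi^\Pi$ for the $2\times2$ matrices $\chi_{S_iS_j}$, $\chi_{\Gamma_i\Gamma_j}$, and $\chi_{\Pi_i\Pi_j}$, and $\cM=\langle S_3\rangle$ for the polarization. Eliminating $\Gamma_i$ with Eq.~(\ref{eq:S}) and using $[S_1,S_2]=2iS_3$, we find
\begin{align}
\chi_{\Gamma S}&=(s-\Delta\varepsilon)\chi+2\cM\varepsilon ,\nonumber\\
\chi^\Gamma&=C-\chi_{\Gamma S}\,(s-\Delta\varepsilon),\label{eq:matrix}
\end{align}
with $C_{ij}=i\langle[\Gamma_i,S_j]\rangle$. The matrix $C$ contains unknown equilibrium correlations of spin and momentum. It is symmetric, however, because
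\[
C_{12}-C_{21}=4\sum_a\langle\lambda_1p_{a1}\tau_{a2}-\lambda_2p_{a2}\tau_{a1}\rangle=-2\langle\dot S_3\rangle=0 .
\]
It therefore drops out of the Hall part, which for any matrix we define as $A_{\rm H}=(A_{12}-A_{21})/2$. We have $(\varepsilon\chi+\chi\varepsilon)_{\rm H}={\rm tr}\,\chi$ and $(\varepsilon\chi\varepsilon)_{\rm H}=-\chi_{\rm H}$, while Eq.~(\ref{eq:torque}) gives $\chi^\Gamma_{\rm H}=4\lambda_1\lambda_2\chi^\Pi_{\rm H}$. The Hall part of Eq.~(\ref{eq:matrix}) is thus
\begin{equation}\label{eq:spin}
(\Delta^2-s^2)\chi_{\rm H}=s\,(2\cM-\Delta\,{\rm tr}\,\chi)+4\lambda_1\lambda_2\chi^\Pi_{\rm H}.
\end{equation}

{\it Kubo formula and anomalous Hall conductivity.} --- We now remove the trap and place the gas in a periodic box of volume $\cV$, with densities $n=N_a/\cV$ and $n_s=\cM/\cV$. A uniform force ${\bm F}e^{st}$ shifts all momenta by ${\bm F}e^{st}/s$. The total momentum is conserved and drops out of all retarded commutators, so the conductivity defined by ${\bm j}={\bm\sigma}\cdot{\bm F}$ is
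\begin{equation}\label{eq:Kubo}
s\,\sigma_{ij}(s)=\frac nm\delta_{ij}-\frac{\lambda_i\lambda_j}{\cV}\chi_{ij}(s).
\end{equation}
This link between current and spin response is known from work on the Drude weight of electron gases~\cite{Agarwal}. Inserting it in Eq.~(\ref{eq:spin}) yields our central identity,
\begin{multline}\label{eq:main}
(\Delta^2-s^2)\,\sigma_{\rm H}(s)\\
=\lambda_1\lambda_2\left[\Delta\sum_{i=1}^2\frac{n/m-s\sigma_{ii}(s)}{\lambda_i^2}-2n_s\right]+R(s),
\end{multline}
in which
\begin{equation}\label{eq:R}
R(s)=-\frac{4\lambda_1^2\lambda_2^2}{s\cV}\,\chi^\Pi_{\rm H}(s).
\end{equation}
No approximation has been made. The remainder has three useful properties.

First, it vanishes for the ideal gas. Different momenta then evolve independently, so that $\chi^\Pi_{ij}=\sum_{\bp}p_ip_j\,\chi_{\tau_3\tau_3}(\bp,s)$. This is symmetric in $i$ and $j$, and $R=0$ for all $\alpha$, $\beta$, and $s$.

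Second, it is of third order in $\lambda_1\lambda_2$ for any $W$. The reflection $x_{a2}\to-x_{a2}$ of all positions, with the spins left untouched, maps $H(\lambda_1,\lambda_2)$ onto $H(\lambda_1,-\lambda_2)$. It reverses $\Pi_2$ and preserves $\Pi_1$. Hence $\chi^\Pi_{\rm H}$ is odd in $\lambda_2$, and by the same argument it is odd in $\lambda_1$. It follows that
\begin{equation}\label{eq:order}
R=O(\lambda_1^3\lambda_2^3)=O\big((\alpha^2-\beta^2)^3\big).
\end{equation}
As is customary for weak-field Hall coefficients, the order symbol refers to the expansion in one coupling at a fixed and arbitrary value of the other. The lower coefficients vanish at every $\cV$ and $s$, and therefore also in the thermodynamic and dc limits. For pure Rashba coupling, Eq.~(\ref{eq:main}) without $R$ is exact through order $\alpha^4$.

Third, the remainder obeys a bound that needs no expansion. In terms of eigenstates with Boltzmann weights $w_l$ and transition frequencies $\omega_{l'l}=E_{l'}-E_l$,
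\[
\chi^\Pi_{\rm H}=\sum_{l,l'}(w_l-w_{l'})(\Pi_1)_{ll'}(\Pi_2)_{l'l}\frac{is}{\omega_{l'l}^2+s^2}.
\]
For real $s>0$ we use $s/(\omega^2+s^2)\le1/(2|\omega|)$ and the Cauchy-Schwarz inequality. This gives $|R|\le2\lambda_1^2\lambda_2^2\sqrt{c_1c_2}/s$ at any volume, where $c_i$ is the isothermal susceptibility of $\Pi_i$ per unit volume.

Close to $\alpha=\beta$ the identity takes a simpler form. Equations~(\ref{eq:S}) and (\ref{eq:parts}) imply $\chi_{\Gamma_1S_1}-\chi_{S_1\Gamma_1}=2s\chi_{11}+2\Delta\chi_{\rm H}$. The left-hand side contains an explicit factor $\lambda_2$ and is even in $\lambda_2$ by the above reflection, so it is $O(\lambda_2^2)$. With Eq.~(\ref{eq:Kubo}) we obtain
\begin{equation}\label{eq:first}
\sigma_{\rm H}(s)=\kappa\left[\frac nm-s\sigma_{11}(s)\right]+O(\lambda_2^3),\quad \kappa\equiv\frac{\lambda_2}{\lambda_1\Delta}.
\end{equation}

The anomalous Hall conductivity $\sAH$ is the limit of $\sigma_{\rm H}$ for $\cV\to\infty$ followed by $s\to0$. In this limit $s\sigma_{ii}$ becomes the Drude weight $D_i$, and
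\begin{equation}\label{eq:dc}
\sAH=\frac{\lambda_1\lambda_2}{\Delta}\left[\sum_i\frac{n/m-D_i}{\lambda_i^2}-\frac{2n_s}{\Delta}\right]+O(\lambda_1^3\lambda_2^3).
\end{equation}

We first evaluate this for the ideal gas, where there is no error term. The bands are $\epsilon_{\bp,k}=\bp^2/2m-k|\bM|$ with $k=\pm$ and occupations $f(\epsilon_{\bp,k})$, and we abbreviate $\int_{\bp,k}=\sum_k\int\id^3\bp/(2\pi)^3$. A slow field tilts the spin at each momentum without changing the occupations. Thus $\chi_{ii}/\cV\to\int_{\bp,k}kf\,(|\bM|^2-M_i^2)/|\bM|^3$, which is equivalent to a Drude weight $D_i^0=\int_{\bp,k}f\,\partial^2\epsilon_{\bp,k}/\partial p_i^2$. Together with $n_s=\int_{\bp,k}kf\Delta/(2|\bM|)$, Eq.~(\ref{eq:dc}) gives
\begin{equation}\label{eq:int}
\sAH^{\rm int}=\int_{\bp,k}kf\,\frac{\lambda_1\lambda_2\Delta}{4|\bM|^3}.
\end{equation}
This is the Berry-curvature formula, as it must be. (The curvature agrees at $\bp=0$ with Ref.~\cite{Price}. The expression in the arXiv version of Ref.~\cite{Bijl} is larger by a factor of two.)

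Next we include collisions. We assume a normal fluid without broken symmetry that thermalizes, so that particle number, energy, and momentum are its only extensive conserved quantities. The Drude weight is then fixed by thermodynamics~\cite{Mazur}, as follows. A weak constant force carries the gas through the Gibbs states of $H-\bu\cdot{\bm P}$, with heating only at second order. The substitution $\bp_a\to\bp_a+m\bu$ turns this operator into $H-m\sum_i\lambda_iu_iS_i-N_amu^2/2$ and adds $\bu$ to every velocity. The new Hamiltonian describes a gas at rest in a weak Zeeman field $m\lambda_iu_i$. The current density is therefore $n\bu$, and by Eq.~(\ref{eq:X}) the momentum density is $\rho_iu_i$ with
\begin{equation}\label{eq:rho}
\rho_i=mn+m^2\lambda_i^2\chi_i^T .
\end{equation}
Here $\chi_i^T$ is the isothermal susceptibility of $S_i$ per unit volume. There is no cross term, since complex conjugation combined with $x_{a1}\to-x_{a1}$ preserves $H$ and $S_1$ but reverses $S_2$. The momentum density grows at the rate $nF_i$, so the current grows at the rate $D_iF_i$ with
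\begin{equation}\label{eq:D}
D_i=n^2/\rho_i .
\end{equation}

Equations~(\ref{eq:dc}), (\ref{eq:rho}), and (\ref{eq:D}) express $\sAH$ through equilibrium properties. They contain the intrinsic, side-jump, and skew-scattering contributions together, and they do not require quasiparticles to exist. In particular, Eq.~(\ref{eq:first}) becomes
\begin{equation}\label{eq:thermo}
\sAH=\frac{\alpha^2-\beta^2}{\Delta}\,\frac{n\chi_1^T}{n+m\lambda_1^2\chi_1^T}+O\big((\alpha-\beta)^3\big).
\end{equation}

Collisions matter even if they are too weak to affect the equation of state. In that case, with $v_i=\partial\epsilon_{\bp,k}/\partial p_i$, the quantities $\rho_i$, $n$, and $D_i^0$ are the integrals of $-f'$ times $p_i^2$, $p_iv_i$, and $v_i^2$, respectively. Subtracting Eq.~(\ref{eq:dc}) for the ideal gas from that for the colliding gas we find, to the accuracy of Eq.~(\ref{eq:order}),
\begin{equation}\label{eq:excess}
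\sAH-\sAH^{\rm int}=\frac{\lambda_1\lambda_2}{\Delta}\sum_i\int_{\bp,k}\frac{-f'}{\lambda_i^2}\left(v_i-\frac{np_i}{\rho_i}\right)^2 .
\end{equation}
The difference has the same sign as $\sAH^{\rm int}$ and depends on neither the strength nor the shape of the potential. It can be read as a coordinate-shift effect~\cite{Pesin}. To first order in $\lambda_2$ we have $\dot X_2=P_2/m-\lambda_2\dot S_1/\Delta$, so any process that changes $S_1$ displaces the atoms sideways by a proportional amount.

As an example we take a weakly interacting nondegenerate gas to first order in $\lambda_2$. We define $\eta=m\lambda_1^2/\kT$ with $\lambda_1>0$, and let $\Delta>0$ be small compared with $\kT$ and $\sqrt\eta\,\kT$. Then $\chi_1^T\simeq n/\kT$. The integrand of Eq.~(\ref{eq:int}) becomes a narrow Lorentzian in $p_1$, which gives $\sAH^{\rm int}\simeq\pi n\lambda_2e^{-\eta/2}/(2\kT\sqrt{2\pi m\kT})$. Hence
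\begin{equation}
\frac{\sAH}{\sAH^{\rm int}}\simeq\sqrt{\frac{8\eta}{\pi}}\;\frac{e^{\eta/2}}{1+\eta}\;\frac{\kT}{\Delta}.
\end{equation}
For $\eta=1$ and the splitting $\Delta=0.2\,\kT$ used in Ref.~\cite{Bijl}, this asymptotic expression equals $6.6$.

{\it Collective modes.} --- We return to the trap, displace the equilibrium cloud by a distance $\xi$ at $t=0$, and follow $x_i(t)=\langle X_i(t)\rangle/N_a$. Before the displacement, $X_i$, $P_i$, and $S_i$ average to zero for $i=1,2$, because they are odd under a joint rotation of positions and spins by $\pi$ about $\hat{\bm z}$.

We begin with the transverse motion after a displacement along axis $1$. By Eqs.~(\ref{eq:X})--(\ref{eq:torque}), the operators $Z=X_2-\kappa\dot X_1$ and $Q=P_2/m+\kappa\omega_r^2X_1$ obey
\[
\dot Z=Q-2\lambda_2^2\Pi_2/\Delta,\qquad \dot Q=-\omega_r^2Z .
\]
Initially $\langle Z\rangle=0$ and $\langle Q\rangle=N_a\kappa\omega_r^2\xi$. Solving this driven oscillator gives
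\begin{align}
x_2(t)&=\kappa\frac{\id}{\id t}\left[x_1(t)-\xi\cos\omega_rt\right]+r(t),\label{eq:trans}\\
r(t)&=-\frac{2\lambda_2^2}{N_a\Delta}\int_0^t\id t'\cos[\omega_r(t-t')]\,\langle\Pi_2(t')\rangle .\nonumber
\end{align}
The reflection used for Eq.~(\ref{eq:order}) shows that $r=O(\lambda_2^3)$. Moreover, $|r|\le2\lambda_2^2\bar p\,t/|\Delta|$, where $\bar p$ is the largest root-mean-square momentum per atom reached during the motion. The conserved energy $E$ bounds it for all times through
\[
\bar p^{\,2}/2m-\bar p\max_i|\lambda_i|\le E/N_a+|\Delta|/2+w .
\]

The Hall displacement is thus proportional to the time derivative of the deviation from Kohn's theorem, at any amplitude, temperature, and interaction strength. For a component of the motion at frequency $\Omega\ne\omega_r$, the laboratory coordinates $x,y=(x_2\pm x_1)/\sqrt2$ differ by a phase $\varphi$ with $|\sin\varphi|=2|\kappa|\Omega$ to first order in $\lambda_2$. Near $\alpha=\beta$ the phase considered in Ref.~\cite{Bijl} therefore depends on the state of the gas only through the frequency.

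We now show how the frequencies determine $\sAH$. For a small displacement along either axis $i$ we have $N_ax_i(t)=-i\xi\langle[X_i(t),P_i]\rangle$. Equation~(\ref{eq:P}) gives $(X_i)_{ll'}=i\omega_{l'l}(P_i)_{ll'}/m\omega_r^2$, so that
\begin{equation}\label{eq:spectrum}
\frac{x_i(t)}{\xi}=\sum_{l,l'}\frac{(w_l-w_{l'})\,\omega_{l'l}|(P_i)_{ll'}|^2}{N_am\omega_r^2}\cos\omega_{l'l}t .
\end{equation}
The coefficients are non-negative and sum to one. We denote an average over this spectrum by $\langle\cdots\rangle_i$. The mean-square period is $4\pi^2\langle\omega^{-2}\rangle_i$, and it follows from the measured trajectory as
\[
\langle\omega^{-2}\rangle_i=-\lim_{s\to0}\int_0^\infty\id t\,t\,e^{-st}x_i(t)/\xi .
\]
For a single sharp mode this is $1/\Omega^2$, but the mode need not be sharp.

According to Eq.~(\ref{eq:spectrum}), $N_am\omega_r^2\langle\omega^{-2}\rangle_i$ is the sum of $(w_l-w_{l'})|(P_i)_{ll'}|^2/\omega_{l'l}$ over all pairs with $\omega_{l'l}\neq0$. We assume that the momentum of the trapped cloud has no conserved part. This holds unless levels of opposite parity under the rotation by $\pi$ coincide. The sum is then the derivative $\partial\langle P_i\rangle/\partial u_i$ in the Gibbs state of $H-\bu\cdot{\bm P}$, which is the sum rule of Ref.~\cite{Li} applied to each axis. Because this is a static quantity, we may evaluate it for a large cloud in the local-density approximation (LDA), whatever the collision rate. With $\mu$ the chemical potential,
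\begin{equation}\label{eq:period}
N_am\omega_r^2\langle\omega^{-2}\rangle_i=\int\id^3\bx\,\rho_i\big(\mu-V(\bx)\big).
\end{equation}

The trap average can be undone, as in measurements of the equation of state~\cite{Ho}. Equation~(\ref{eq:period}), $N_a$, and $\cM$ all have the form $A(\mu)=\int\id^3\bx\,a(\mu-V)$. Changing the integration variable to $V$ gives an Abel integral with kernel $\sqrt V$, whose inverse at fixed temperature is
\begin{equation}\label{eq:Abel}
a(\mu)=\frac{m^{3/2}\omega_r^2\omega_z}{2^{3/2}\pi^2}\frac{\partial^2}{\partial\mu^2}\int_{-\infty}^\mu\frac{A(\mu')\,\id\mu'}{\sqrt{\mu-\mu'}} .
\end{equation}
This yields $\rho_i$, $n$, and $n_s$ of the homogeneous gas, and with them $\sAH$ from Eqs.~(\ref{eq:dc}) and (\ref{eq:D}).

The result is simplest for a cloud that is uniform along $z$. Then $a$ is proportional to $\partial A/\partial\mu$, so that $a/n=\partial A/\partial N_a$ at fixed temperature. At the central density $n_0$ we obtain
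\begin{equation}\label{eq:final}
\frac{\sAH(n_0)}{n_0}=\frac{\alpha^2-\beta^2}{\Delta}\left[\sum_i\frac{1-h_i}{m\lambda_i^2}-\frac2\Delta\frac{\partial\cM}{\partial N_a}\right]
\end{equation}
up to $O((\alpha^2-\beta^2)^3)$, where $h_i=mD_i/n_0$ is given by
\begin{equation}\label{eq:h}
\frac1{h_i}=\frac{\partial}{\partial N_a}\left(N_a\omega_r^2\langle\omega^{-2}\rangle_i\right).
\end{equation}
Near $\alpha=\beta$, Eq.~(\ref{eq:first}) reduces this to $\sAH=\kappa n_0(1-h_1)/m$, for which the oscillation along one axis suffices. In a dilute nondegenerate gas the ratios $a/n$ are uniform, and in either geometry the derivatives may be replaced by division by $N_a$.

Equation~(\ref{eq:final}) also gives the intrinsic conductivity of a collisionless gas. In the semi-classical limit of a weak trap the atoms follow $\dot x_i=v_i$ and $\dot p_i=-m\omega_r^2x_i$. Averaging their acceleration over the displaced equilibrium distribution gives $N_a\ddot x_i(0)=-m\omega_r^2\xi\int\id^3\bx\,D_i^0$. Equation~(\ref{eq:h}) is then replaced by
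\begin{equation}\label{eq:h0}
h_i=\frac{\partial}{\partial N_a}\left(N_a\langle\omega^2\rangle_i/\omega_r^2\right),
\end{equation}
where the average covers the intraband line and excludes the fast spin precession. Since $R=0$, this version holds for all $\alpha$ and $\beta$. Apart from their small Berry-curvature shift, the frequencies obtained from the rigid ansatz of Ref.~\cite{Bijl} are the root-mean-square frequencies $\langle\omega^2\rangle_i^{1/2}$ of this line.

{\it Discussion and conclusions.} --- We have shown that the dipole spectrum and the polarization of a trapped cloud determine the anomalous Hall conductivity of the homogeneous gas. The mean-square frequency of a collisionless cloud gives the intrinsic value. The mean-square period gives the dc value in the presence of collisions, including the case of a normal Fermi gas at unitarity. The required signal is not small. In the above example $\omega_r^2\langle\omega^{-2}\rangle_1\simeq1+\eta$, whereas the transverse motion is suppressed by $\omega_r/\Delta$. Slow components weigh heavily in $\langle\omega^{-2}\rangle_i$, so the cloud must be followed until its spin has relaxed.

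Our results rest on different assumptions. Equations~(\ref{eq:main}) and (\ref{eq:trans}), with the stated properties of their remainders, are exact for the Hamiltonian (\ref{eq:H}). The dc formulas for a colliding gas also use thermalization, and the passage from the trap to the homogeneous gas uses the LDA for equilibrium quantities. We have not evaluated $R$ for an interacting gas. To read Eq.~(\ref{eq:order}) as an error estimate at small but finite $\alpha^2-\beta^2$, one needs the dc conductivity to be a smooth function of the couplings, which we have not proved. When the gas interacts and both $\lambda_1$ and $\lambda_2$ are large, Eq.~(\ref{eq:final}) is not controlled, and only Eq.~(\ref{eq:main}) with its remainder applies.

The derivation of Eq.~(\ref{eq:first}) used only the equation for $\dot S_1$. It therefore extends to any central interaction that conserves $S_1$, such as that of a Raman-coupled Bose mixture with three different scattering lengths. Equations~(\ref{eq:main}) and (\ref{eq:first}) also hold in a superfluid phase, where the Drude weight (\ref{eq:D}) has to be replaced by its two-fluid counterpart. That extension, and the calculation of the spin-current Hall response that determines $R$, are left for future work.

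\end{document}
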